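\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\hcal}{{\mathcal H}}
\newcommand*{\ecal}{{\mathcal E}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{{\partial\Omega}}
\newcommand*{\loc}{\mathrm{loc}}
\newcommand*{\BV}{\mathrm{BV}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of existence for the Neumann problem for the
$1$-Laplace equation in metric spaces%
\footnote{{\it Keywords\,}: least gradient, perimeter, lower
semicontinuity, Neumann problem, metric measure space}}
\author{Claude}
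\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti, Mal\'y, and Shanmugalingam proved that the restricted Neumann
problem for functions of least gradient is solvable in doubling metric
measure spaces with a Poincar\'e inequality. We give a short proof of
their theorem that uses no capacities, quasiopen sets, or Sobolev
extensions of the boundary data. For continuous data the energy is
replaced by a sum of three perimeters with nonnegative weights, and
general data are reached by a uniform limit. The proof needs less of the
domain: Ahlfors regularity of the boundary and the exterior density
condition are replaced by finiteness of the codimension $1$ Hausdorff
measure of the boundary. We also deduce their theorems on boundary
regularity, minimal solutions, and stability, the first without assuming
that the space is local.
\end{abstract}

\section{Introduction}

On a smooth domain $\Om\subset\R^n$ with outer normal $\nu$, the Neumann
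problem for the $1$-Laplacian formally reads
\[
-\operatorname{div}\frac{\nabla u}{|\nabla u|}=0\ \text{ in }\Om,
\qquad
\frac{\nabla u}{|\nabla u|}\cdot\nu=-f\ \text{ on }\dOm .
\]
It arises from the problem for the $p$-Laplacian as $p\to1$,
see~\cite{MRST}. The associated energy
\[
I_f(u)=\|Du\|(\Om)+\int_{\partial^*\Om}Tu\,f\,dP(\Om,\cdot)
\]
involves only variation, perimeter, and traces, so it is meaningful in a
metric measure space. The notation is explained in
Section~\ref{sec:notation}.

The variational Neumann problem in metric spaces was treated for $p>1$
in~\cite{MaSh}, and for $p=1$ by Lahti, Mal\'y, and
Shanmugalingam~\cite{LMS}; see~\cite{GM} for the related total variation
flow. Since $I_f$ is positively homogeneous, the minimization
in~\cite{LMS} is restricted to $-1\le u\le1$. The main existence result,
\cite[Theorem~4.15]{LMS}, concerns a bounded open set $\Om$ whose $\BV$
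functions have traces $\hcal$-a.e.\ on $\partial^*\Om$. It says that a
minimizer exists for all $f$ with mean zero and $|f|\le1$, provided that
\begin{equation}\label{eq:ext}
\limsup_{r\to0}\frac{\mu(B(x,r)\setminus\Om)}{\mu(B(x,r))}>0
\quad\text{for $\hcal$-a.e.\ }x\in\dOm,
\end{equation}
and that, for some $C_A\ge1$, all $x\in\dOm$, and all $0<r\le\diam\Om$,
\begin{equation}\label{eq:ahlfors}
C_A^{-1}\frac{\mu(B(x,r))}{r}\le\hcal(B(x,r)\cap\dOm)
\le C_A\frac{\mu(B(x,r))}{r}.
\end{equation}

The difficulty is lower semicontinuity, because traces are not continuous
under $L^1$-convergence. In~\cite{LMS}, the function $f$ is first extended
to $X\setminus\dOm$ by adapting the Whitney-type construction
of~\cite{MSS}. The extension is shown to lie in $N^{1,1}(X)$ by means of
the decomposition of the variation measure and a capacitary Lebesgue point
theorem. Its level sets are then quasiopen, and Lahti's theorem~\cite{L1}
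on semicontinuity of the total variation in quasiopen sets is applied to
them. We know of no other proof in the metric setting.

In $\R^n$, the restriction of $I_f$ to characteristic functions is the
capillarity energy. Its semicontinuity is classical, see \cite{Mod} for
smooth domains, \cite{CM,BK} for a half-space, and
\cite[Chapter~19]{Mag}. Measure data are treated in~\cite{Sch}, and
Riemannian manifolds in~\cite{KV}. For a constant coefficient there is a
well-known device: the energy is a convex combination of the relative
perimeter and the full perimeter of the set, or of its complement in
$\Om$, up to an additive constant.

Our aim is to show that an argument at the level of this device proves the
theorem of~\cite{LMS}. We keep from \cite[Lemma~4.10]{LMS} the idea of
using the perimeter of $E$ where $f>0$ and that of $\Om\setminus E$ where
$f<0$. What we add is that the resulting functional depends continuously
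on $f\in L^1(\dOm,\hcal)$, \emph{uniformly in $E$}. Lower semicontinuity
survives uniform limits, so only continuous data need to be considered,
and their level sets are open. The extension theorem and all of the fine
potential theory drop out. We use no result of~\cite{LMS}. The existence
proof quotes only the four basic facts (P1)--(P4) listed in
Section~\ref{sec:notation}, each of which is also used in~\cite{LMS}.

Section~\ref{sec:prelis} contains three elementary lemmas. In
Section~\ref{sec:existence} we prove semicontinuity and then existence,
which is Theorem~\ref{thm:existence}. There \eqref{eq:ext} and
\eqref{eq:ahlfors} are replaced by the weaker condition
$\hcal(\dOm)<\infty$, and $f$ need not have mean zero. The remaining
sections are applications. In Section~\ref{sec:curvature} we obtain
boundary regularity, Theorem~\ref{thm:regularity}, by viewing a Dirichlet
problem as a Neumann problem. In Section~\ref{sec:stability} we deduce the
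results on minimal solutions and stability.

\section{Notation and definitions}\label{sec:notation}

Here we fix the setting, which is that of~\cite{LMS}, and state the
results that we quote.

Let $(X,d)$ be a complete metric space with at least two points. Let $\mu$
be a Borel regular outer measure that is positive and finite on balls and
satisfies $\mu(2B)\le C_d\,\mu(B)$ for all open balls $B=B(x,r)$, where
$\lambda B=B(x,\lambda r)$. Closed bounded subsets of $X$ are then
compact. A Borel function $\rho\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma\rho\,ds$ for each nonconstant rectifiable curve
$\gamma$ from $x$ to $y$. We assume the $(1,1)$-Poincar\'e inequality: for
some $C_P>0$ and $\lambda\ge1$,
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu
\le\frac{C_P\,r}{\mu(\lambda B)}\int_{\lambda B}\rho\,d\mu
\]
whenever $B$ is a ball of radius $r$, the function $u\in L^1_\loc(X)$ has
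mean $u_B$ on $B$, and $\rho$ is an upper gradient of $u$.

The codimension $1$ Hausdorff measure is the Borel measure
\[
\hcal(A)=\sup_{\delta>0}\,\inf\Bigl\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}:\,
A\subset\bigcup_jB(x_j,r_j),\ r_j\le\delta\Bigr\}.
\]
A set $E$ has density zero at $x$ if
$\mu(E\cap B(x,r))/\mu(B(x,r))\to0$ as $r\to0$. We write $\partial^*E$
for the set of points at which neither $E$ nor $X\setminus E$ has density
zero. For $a\in\R$ we put $a_\pm=\max\{\pm a,0\}$.

For $U$ open and $u\in L^1_\loc(U)$, the total variation $\|Du\|(U)$ is
the infimum of $\liminf_i\int_U\rho_i\,d\mu$ over all sequences of locally
Lipschitz functions $u_i\to u$ in $L^1_\loc(U)$ with upper gradients
$\rho_i$ in $U$. For other sets $A$, $\|Du\|(A)$ is the infimum of the
values on open supersets. The class $\BV(U)$ consists of the functions
$u\in L^1(U)$ with $\|Du\|(U)<\infty$, and $P(E,A)=\|D\chi_E\|(A)$ is the
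perimeter of $E$ in $A$.

Some properties are immediate from the definition. For open $U$, the
quantity $\|Du\|(U)$ depends only on $u|_U$ and is lower semicontinuous in
$L^1_\loc(U)$. Also, $\|D(u\pm v)\|\le\|Du\|+\|Dv\|$ and
$P(E,\cdot)=P(X\setminus E,\cdot)$. Beyond these we use the following
facts.
\begin{enumerate}
\item[(P1)] If $\|Du\|(U)<\infty$, then $\|Du\|$ is a Radon measure on $U$
\cite[Theorem~3.4]{M}.
\item[(P2)] In that case $\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt$ for all
Borel sets $A\subset U$ \cite[Proposition~4.2]{M}.
\item[(P3)] A sequence that is bounded in $\BV(X)$ has a subsequence
converging in $L^1_\loc(X)$ \cite[Theorem~3.7]{M}.
\item[(P4)] There is a constant $C_0$, depending only on the space, such
that $P(E,A)\le C_0\hcal(A\cap\partial^*E)$ whenever $P(E,X)<\infty$ and
$A$ is Borel \cite[Theorem~5.3]{A}, \cite[Theorem~4.6]{AMP}.
\end{enumerate}

\begin{definition}
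A function $u$ on an open set $\Om$ has \emph{trace} $Tu(x)\in\R$ at
$x\in\dOm$ if the mean of $|u-Tu(x)|$ over $B(x,r)\cap\Om$ tends to zero
with $r$.
\end{definition}

Traces are linear in $u$ and Borel in $x$. The trace of a characteristic
function takes only the values $0$ and $1$.

\section{Preliminary results}\label{sec:prelis}

From now on, $\Om\subset X$ is a nonempty bounded open set such that
\begin{equation}\label{eq:standing}
\begin{gathered}
\hcal(\dOm)<\infty,\quad\text{and}\\
\text{each $u\in\BV(\Om)$ has a trace $\hcal$-a.e.\ on $\partial^*\Om$.}
\end{gathered}
\end{equation}
Boundary data are Borel functions $f\colon\partial^*\Om\to[-1,1]$. Let
$\ecal$ be the family of $\mu$-measurable sets $E\subset\Om$ with
$P(E,\Om)<\infty$. It is closed under $E\mapsto\Om\setminus E$.
Convergence of sets means $L^1$-convergence of their characteristic
functions.

The first lemma is a standard cutoff argument. The same cutoff is used for
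another purpose in \cite[Proposition~4.6]{LMS}, and finer results on zero
extension can be found in \cite{KLLS,L2}.

\begin{lemma}\label{lem:zero}
If $E\in\ecal$, then $P(E,X)\le P(E,\Om)+C_d\hcal(\dOm)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, cover the compact set $\dOm$ by finitely many balls
$B_j=B(x_j,r_j)$ with $r_j\le\delta$ and
$\sum_j\mu(B_j)/r_j\le\hcal(\dOm)+\delta$. The Lipschitz function
\[
\eta(x)=\prod_j\min\bigl\{1,(d(x,x_j)/r_j-1)_+\bigr\}
\]
vanishes near $\dOm$ and has the upper gradient
$\rho=\sum_jr_j^{-1}\chi_{2B_j}$. Moreover,
\[
\int_X\rho\,d\mu\le C_d(\hcal(\dOm)+\delta),\qquad
\mu(\{\eta\ne1\})\le\delta\int_X\rho\,d\mu .
\]
Choose locally Lipschitz functions $u_i\to\chi_E$ in $L^1_\loc(\Om)$ with
upper gradients $\rho_i$ such that $\int_\Om\rho_i\,d\mu\to P(E,\Om)$. By
truncation we may assume $0\le u_i\le1$, and then $u_i\to\chi_E$ in
$L^1(\Om)$. Extend $u_i$ and $\rho_i$ by zero. As $\eta$ vanishes near
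$\dOm$, the product $\eta u_i$ is locally Lipschitz on $X$, with upper
gradient $\rho_i+\rho$. Hence
\[
\|D(\eta\chi_E)\|(X)\le P(E,\Om)+C_d(\hcal(\dOm)+\delta).
\]
Since $\eta\chi_E\to\chi_E$ in $L^1(X)$ as $\delta\to0$, the claim
follows.
\end{proof}

In particular, $\sigma:=P(\Om,\cdot)$ is a finite measure. By (P4) it is
carried by $\partial^*\Om$ and vanishes on $\hcal$-null sets, so traces
exist $\sigma$-a.e.

The next identity corresponds to \cite[Lemma~3.16]{LMS}. We derive it from
the triangle inequality, without comparing the densities of the perimeter
measures.

\begin{lemma}\label{lem:trace}
If $E\in\ecal$ and $A\subset\partial^*\Om$ is Borel, then
$P(E,A)=\int_AT\chi_E\,d\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zero}, (P4) applies to $E$ and to $\Om\setminus E$. Both
sides of the identity are thus measures vanishing on $\hcal$-null sets, so
we may assume that $T\chi_E\equiv0$ or $T\chi_E\equiv1$ on $A$. In the
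first case $E$ has density zero at each point of $A$, and (P4) gives
$P(E,A)=0$. In the second case $\Om\setminus E$ has density zero at each
point of $A$. Since $\chi_\Om-\chi_E=\chi_{\Om\setminus E}$, we then get
\[
|P(\Om,A)-P(E,A)|\le P(\Om\setminus E,A)=0.\qedhere
\]
\end{proof}

\begin{definition}
For $u\in\BV(\Om)$ with $-1\le u\le1$, and for $E\in\ecal$, put
\[
I_f(u)=\|Du\|(\Om)+\int Tu\,f\,d\sigma,\qquad J_f(E)=I_f(\chi_E).
\]
A minimizer of $I_f$ among all such $u$ is called a \emph{solution of the
restricted Neumann problem} with data $f$.
\end{definition}

As usual, the coarea formula reduces the problem to one for sets; compare
\cite[Proposition~3.8]{LMS} and \cite[Section~3]{BK}.

\begin{lemma}\label{lem:layers}
If $u\in\BV(\Om)$ and $-1\le u\le1$, then
\[
I_f(u)+\int f\,d\sigma=\int_{-1}^1J_f(\{u>t\})\,dt .
\]
\end{lemma}

\begin{proof}
By (P2), $\|Du\|(\Om)=\int_{-1}^1P(\{u>t\},\Om)\,dt$, and so
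$\{u>t\}\in\ecal$ for a.e.\ $t$. By Chebyshev's inequality,
$T\chi_{\{u>t\}}$ equals $1$ where $Tu>t$ and $0$ where $Tu<t$. Also,
$\sigma(\{Tu=t\})=0$ for all but countably many $t$. Fubini's theorem now
gives
\[
\int_{-1}^1\int T\chi_{\{u>t\}}\,f\,d\sigma\,dt
=\int_{-1}^1\int_{\{Tu>t\}}f\,d\sigma\,dt
=\int(Tu+1)f\,d\sigma.\qedhere
\]
\end{proof}

\section{Existence of solutions}\label{sec:existence}

In this section nothing is assumed of $\Om$ beyond \eqref{eq:standing}. We
begin with the central step.

\begin{proposition}\label{prop:lsc}
The functional $J_f$ is lower semicontinuous on $\ecal$.
\end{proposition}

\begin{proof}
For a Borel function $g\colon X\to[-1,1]$ and $E\in\ecal$, define
\[
\Phi_g(E)=P(E,\Om)+\int_{\dOm}g_+\,dP(E,\cdot)
+\int_{\dOm}g_-\,dP(\Om\setminus E,\cdot).
\]
Extend $f$ by zero outside $\partial^*\Om$. Lemma~\ref{lem:trace}, applied
to $E$ and to $\Om\setminus E$, gives
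\[
\Phi_f(E)=P(E,\Om)+\int\bigl(f_+T\chi_E+f_-(1-T\chi_E)\bigr)\,d\sigma
=J_f(E)+\int f_-\,d\sigma .
\]
It therefore suffices to show that $\Phi_f$ is lower semicontinuous.

Suppose first that $g$ is continuous. The measures $P(E,\cdot)$ and
$P(\Om\setminus E,\cdot)$ agree in $\Om$ and vanish outside
$\overline\Om$. Hence
\begin{equation}\label{eq:three}
\Phi_g(E)=\int_\Om(1-|g|)\,dP(E,\cdot)+\int_Xg_+\,dP(E,\cdot)
+\int_Xg_-\,dP(\Om\setminus E,\cdot).
\end{equation}
Each of these three terms has the form
\[
\int_Uw\,dP(F,\cdot)=\int_0^1P(F,U\cap\{w>t\})\,dt,
\]
where $U$ is open, $w\colon X\to[0,1]$ is continuous, and $F$ is $E$ or
$\Om\setminus E$. The sets $U\cap\{w>t\}$ are open, so each term is lower
semicontinuous in $E$ by Fatou's lemma. Thus so is $\Phi_g$.

Next, (P4) and the identity $|f_+-g_+|+|f_--g_-|=|f-g|$ give
\begin{equation}\label{eq:uniform}
\sup_{E\in\ecal}|\Phi_f(E)-\Phi_g(E)|\le C_0\int_{\dOm}|f-g|\,d\hcal .
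\end{equation}
The restriction of $\hcal$ to $\dOm$ is a finite Borel measure on $X$, so
continuous functions are dense in its $L^1$-space. After truncation, we
find continuous $g\colon X\to[-1,1]$ for which the right-hand side of
\eqref{eq:uniform} is as small as we wish. Therefore $\Phi_f$ is a uniform
limit of lower semicontinuous functionals, and so it is lower
semicontinuous.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\Om$ be a nonempty bounded open set satisfying \eqref{eq:standing},
and let $f\colon\partial^*\Om\to[-1,1]$ be Borel. Then the restricted
Neumann problem with data $f$ has a solution of the form
$\chi_E-\chi_{\Om\setminus E}$. Moreover:
\begin{enumerate}
\item[\rm(a)] every minimizing sequence for $J_f$ in $\ecal$ has a
subsequence converging to a minimizer of $J_f$;
\item[\rm(b)] a function $u\in\BV(\Om)$ with $-1\le u\le1$ is a solution
if and only if $\{u>t\}$ minimizes $J_f$ for a.e.\ $t\in(-1,1)$.
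\end{enumerate}
\end{theorem}

\begin{proof}
We have $J_f(\emptyset)=0$ and $J_f(E)\ge P(E,\Om)-\sigma(X)$. Hence
$m=\inf_{\ecal}J_f$ is finite, and $P(E_i,\Om)$ is bounded along any
minimizing sequence $(E_i)$. By Lemma~\ref{lem:zero} and (P3), a
subsequence converges to a set $E\subset\Om$. Then $E\in\ecal$ by
semicontinuity of the perimeter, and $J_f(E)=m$ by
Proposition~\ref{prop:lsc}. This proves~(a).

By Lemma~\ref{lem:layers}, every competitor $u$ satisfies
$I_f(u)+\int f\,d\sigma\ge2m$, with equality exactly when
$J_f(\{u>t\})=m$ for a.e.\ $t\in(-1,1)$. Equality holds for
$u=\chi_E-\chi_{\Om\setminus E}$. So this function is a solution, and (b)
follows.
\end{proof}

\begin{remark}
Since $\dOm$ is compact, \eqref{eq:ahlfors} implies $\hcal(\dOm)<\infty$.
Also, any $f\in L^1(\sigma)$ with $|f|\le1$ has a Borel representative
with values in $[-1,1]$. Thus Theorem~\ref{thm:existence} contains
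\cite[Theorem~4.15]{LMS}. It applies in addition to sets such as a planar
disk with a radial slit, for which \eqref{eq:ext} fails.
\end{remark}

\section{When $\dOm$ has positive mean curvature}\label{sec:curvature}

We now turn to the boundary regularity theorem
\cite[Theorem~5.13]{LMS}. That result assumes \eqref{eq:standing},
\eqref{eq:ext}, and positive mean curvature. It also requires that $f$
take values in $\{-1,0,1\}$ and that $X$ be a local space in the sense of
\cite[Definition~6.1]{AMP}. We will not need these last two conditions.

We quote one more basic fact, \cite[Proposition~4.7]{M}: for measurable
sets $E,K$ and open $U$,
\begin{equation}\label{eq:submod}
P(E\cup K,U)+P(E\cap K,U)\le P(E,U)+P(K,U).
\end{equation}
It leads to a comparison principle of a familiar kind; compare
\cite[Section~6]{BK} and \cite[Section~3]{LMSS}.

\begin{lemma}\label{lem:comparison}
Let $f\le g$ be boundary data. If $E$ minimizes $J_f$ and $K$ minimizes
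$J_g$, then $E\cup K$ minimizes $J_f$ and $E\cap K$ minimizes $J_g$.
\end{lemma}

\begin{proof}
We have $\chi_{E\cup K}-\chi_E=\chi_K-\chi_{E\cap K}=\chi_{K\setminus E}$.
So by \eqref{eq:submod},
\[
\bigl(J_f(E\cup K)-J_f(E)\bigr)+\bigl(J_g(E\cap K)-J_g(K)\bigr)
\le\int(f-g)\,T\chi_{K\setminus E}\,d\sigma\le0 .
\]
Both differences on the left are nonnegative, and hence both vanish.
\end{proof}

The following notions come from~\cite{LMSS}.

\begin{definition}\label{def:curv}
Let $B$ be a ball of finite perimeter. A \emph{weak solution of the
Dirichlet problem} with data $\chi_B$ is a minimizer of
$\|Dv\|(\overline\Om)$ among the functions $v\in\BV_\loc(X)$ that equal
$\chi_B$ on $X\setminus\Om$.

The boundary $\dOm$ has \emph{positive mean curvature} if there are
$r_0>0$ and a nondecreasing $\varphi\colon(0,\infty)\to(0,\infty)$ with
the following property. Whenever $z\in\dOm$, $0<r<r_0$, and
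$P(B(z,r),X)<\infty$, each weak solution $v$ with data $\chi_{B(z,r)}$
satisfies $v\ge1$ a.e.\ in $B(z,\varphi(r))$.
\end{definition}

In \cite{LMS,LMSS} the last inequality is imposed on the upper approximate
limit of $v$ at every point of the ball. This is equivalent, by the
Lebesgue differentiation theorem.

Call a ball $B$ \emph{good} if $P(B,X)<\infty$ and
$\hcal(\partial B\cap\dOm)=0$. For fixed $z$, the ball $B(z,r)$ is good
for a.e.\ $r$. This follows from (P2), applied to truncations of
$d(z,\cdot)$, and from $\hcal(\dOm)<\infty$.

\begin{lemma}\label{lem:dirichlet}
Assume \eqref{eq:ext}. Let $B$ be a good ball, and let $g=1-2\chi_B$ on
$\partial^*\Om$. If $K$ minimizes $J_g$, then
$\chi_{K\cup(B\setminus\Om)}$ is a weak solution of the Dirichlet problem
with data $\chi_B$.
\end{lemma}

\begin{proof}
For $F\in\ecal$ put $F^B=F\cup(B\setminus\Om)$. This set has finite
perimeter by Lemma~\ref{lem:zero} and \eqref{eq:submod}, and so
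$P(F^B,\partial B\cap\dOm)=0$ by (P4). It coincides with $F$ in the open
sets $\Om$ and $X\setminus\overline B$, and with the complement of
$\Om\setminus F$ in $B$.

By \eqref{eq:ext}, $\Om$ has density zero at $\hcal$-a.e.\ point of
$\dOm\setminus\partial^*\Om$. By (P4), neither $P(F,\cdot)$ nor
$P(\Om\setminus F,\cdot)$ charges that set. Lemma~\ref{lem:trace}
therefore gives
\begin{align*}
P(F^B,\overline\Om)
&=P(F,\Om)+P(F,\partial^*\Om\setminus\overline B)
 +P(\Om\setminus F,\partial^*\Om\cap B)\\
&=P(F,\Om)+\int_{X\setminus B}T\chi_F\,d\sigma
 +\int_B(1-T\chi_F)\,d\sigma\\
&=J_g(F)+\sigma(B).
\end{align*}
Thus $P(K^B,\overline\Om)\le P(F^B,\overline\Om)$ for all $F\in\ecal$. Let
$v$ be any competitor in the Dirichlet problem. For a.e.\ $t\in(0,1)$, the
set $\{v>t\}$ has the form $F^B$ with $F\in\ecal$. Hence by (P2),
\[
\|Dv\|(\overline\Om)\ge\int_0^1P(\{v>t\},\overline\Om)\,dt
\ge P(K^B,\overline\Om).\qedhere
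\]
\end{proof}

\begin{theorem}\label{thm:regularity}
Assume \eqref{eq:ext}, and let $\dOm$ have positive mean curvature. Let
$u$ solve the restricted Neumann problem with data $f$, and let
$z\in\dOm$. If $B=B(z,r)$ is a good ball with $r<r_0$ and $f=-1$ on
$B\cap\partial^*\Om$, then
\[
u=1\quad\text{a.e.\ in }B(z,\varphi(r))\cap\Om .
\]
In particular, if $f=-1$ in some neighborhood of $z$, then $Tu(z)=1$. If
moreover $u=\chi_{E_1}-\chi_{E_2}$, then $T\chi_{E_1}(z)=1$.
\end{theorem}

\begin{proof}
Put $g=1-2\chi_B$, so that $f\le g$. By Theorem~\ref{thm:existence}, which
does not require mean zero, $J_g$ has a minimizer $K$. Let $E$ be any
minimizer of $J_f$. Then $E\cap K$ minimizes $J_g$ by
Lemma~\ref{lem:comparison}. By Lemma~\ref{lem:dirichlet} and
Definition~\ref{def:curv}, the set $E\cap K$, and hence $E$, contains
almost all of $B(z,\varphi(r))\cap\Om$. By
Theorem~\ref{thm:existence}(b), this applies to $E=\{u>t\}$ for a sequence
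of levels $t\uparrow1$, which proves the first claim. The others follow
because there are arbitrarily small good balls centered at $z$.
\end{proof}

\begin{remark}
The proof in~\cite{LMS} also works with good balls, although the statement
there allows any $r>0$. That formulation needs a normalization of
$\varphi$, since Definition~\ref{def:curv} places no upper bound on
$\varphi(r)$ for $r\ge r_0$. Replace $\varphi(r)$ by
$\sup\{\varphi(s):0<s<\min\{r,r_0\}\}$. The new function still satisfies
Definition~\ref{def:curv}. With it, the conclusion of
Theorem~\ref{thm:regularity} holds for every $r>0$, as one sees by letting
good radii increase to $\min\{r,r_0\}$.
\end{remark}

\section{Minimal solutions and stability}\label{sec:stability}

Here we again assume only \eqref{eq:standing}, and recover
\cite[Theorems~6.5 and~7.4]{LMS}. In an expression
$\chi_{E_1}-\chi_{E_2}$, the sets $E_1,E_2\subset\Om$ are always disjoint.
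By Theorem~\ref{thm:existence}(b), such a function is a solution if and
only if both $E_1$ and $\Om\setminus E_2$ minimize $J_f$.

\begin{corollary}
There is a solution $\chi_{E_1}-\chi_{E_2}$, unique up to null sets, such
that $\mu(E_1\setminus F_1)=\mu(E_2\setminus F_2)=0$ for every solution
$\chi_{F_1}-\chi_{F_2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:existence}(a), the minimizers of $J_f$ form a compact
family. Choose $E_*$ of least measure and $E^*$ of greatest measure in it.
By Lemma~\ref{lem:comparison} with $g=f$, the family is closed under
finite unions and intersections. Hence $E_*\subset F\subset E^*$, up to
null sets, for every minimizer $F$. Take $E_1=E_*\cap E^*$ and
$E_2=\Om\setminus E^*$. Uniqueness is immediate from the stated property.
\end{proof}

\begin{corollary}
Let $f_k,f$ be boundary data with $f_k\to f$ in $L^1(\sigma)$, and let
$u_k=\chi_{E_1^k}-\chi_{E_2^k}$ be solutions with data $f_k$. Then a
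subsequence of $(u_k)$ converges in $L^1(\Om)$ to a solution
$\chi_{E_1}-\chi_{E_2}$ with data $f$.
\end{corollary}

\begin{proof}
On $\ecal$ we have $|J_{f_k}-J_f|\le\|f_k-f\|_{L^1(\sigma)}$. Hence
$(E_1^k)$ and $(\Om\setminus E_2^k)$ are minimizing sequences for $J_f$.
By Theorem~\ref{thm:existence}(a), along a common subsequence they
converge to minimizers $E_1$ and $\Om\setminus E_2$. Finally,
$\mu(E_1\cap E_2)=0$, so $E_1$ and $E_2$ can be taken disjoint.
\end{proof}

\end{document}
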